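# Frustrated Cycles Are the Only Obstacle: The Exact Power of Cycle Inequalities in MAP Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Cycle constraints are the standard way to tighten the linear programming (LP) relaxation of MAP inference, and clusters of growing size are the standard fallback. We determine when cycles suffice. Fix any finite set of allowed potentials, with any number of states, any arity, and with hard constraints permitted. We prove that if some fixed level of the Sherali-Adams hierarchy is tight on all models built from these potentials, then so is the pairwise relaxation with $k$-ary cycle inequalities. By known lower bounds, the same conclusion holds whenever a polynomial-size semidefinite relaxation is tight on all of them. Linearly many cycle inequalities are enough, and they can be chosen from the hard constraints alone. The results follow from a rounding theorem: for these potentials, a fractional point whose support has no frustrated cycle is never better than the MAP assignment. The notion of frustration that we need is broader than the one searched for by Sontag, Choe and Li, but it can still be tested in linear time.

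## 1 Introduction

Finding the most probable (MAP) assignment of a discrete graphical model is a basic task in vision, language processing and structural biology. It is NP-hard, and many successful solvers work with an LP relaxation that asks only for locally consistent marginals.

When this relaxation is loose, it is usually tightened along cycles. One can add the cycle inequalities of the cut polytope [2], extended to non-binary variables by Sontag and Jaakkola [15], or pursue cycle clusters in the dual [8, 11, 16, 21]. Sontag, Choe and Li [14] gave a nearly linear time search for frustrated cycles of any length. These methods come with no guarantee of success. When the search finds nothing and a gap remains, it is unclear whether a cycle was missed or larger clusters are needed.

Guarantees are known for a much more expensive relaxation. Consider all models, on arbitrary graphs, whose potentials come from a fixed set, called a *language*. Thapper and Živný [18] identified the languages on which some fixed level of the Sherali-Adams hierarchy is always tight, and showed that the level with *all* triplet clusters suffices for them. That relaxation has cubic size even on a sparse graph, which is the cost that cycle search was designed to avoid.

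In this paper we show that, at the level of languages, nothing is lost by avoiding it. The $k$-ary cycle inequalities are tight on exactly the same languages as the whole hierarchy. Moreover, $k^2|E|$ of them suffice, where $k$ is the number of states and $E$ is the edge set.

The reason is a rounding theorem that looks only at which marginals are zero. If the support of a fractional point contains no frustrated cycle, then some assignment is at least as good as that point. The point need not be optimal for any relaxation. Our proof averages fractional points until they reach a stable fixed point, and shows that averaging of this kind cannot create frustration.

The analysis also identifies a blind spot of the search in [14]. With three states it can miss frustration even in a triangle of bijections. A small change removes the blind spot, and cluster pursuit then becomes an exact polynomial-time algorithm for all of the languages above.

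## 2 Background

A model has variables $V$, with $|V|=n$, taking states in a set $D$ of size $k$. It has a family $C$ of clusters $c\subseteq V$ with log-potentials $\theta_c:D^c\to\mathbb Q\cup\{-\infty\}$. Entries equal to $-\infty$ are *hard constraints*. We wish to compute

$$\mathrm{MAP}(\theta)=\max_{\mathbf x}\sum_{c\in C}\theta_c(\mathbf x_c).$$

By adding zero potentials, we assume that $C$ contains every singleton and every pair of variables that lies in a cluster. These pairs form the edge set $E$.

### 2.1 Linear Programming Relaxation

The local polytope $M_L$ consists of the families $\mu=(\mu_c)_{c\in C}$ of distributions on $D^c$ such that

* $\mu_c$ marginalizes to $\mu_{c'}$ whenever $c'\subset c$ and $1\le |c'|\le 2$, and
* $\mu_c(\mathbf x_c)=0$ whenever $\theta_c(\mathbf x_c)=-\infty$.

The pairwise relaxation maximizes $\theta\cdot\mu=\sum_c\mathbb E_{\mu_c}[\theta_c]$ over $M_L$, where a maximum over the empty set is $-\infty$. A relaxation is *tight* if its value is $\mathrm{MAP}(\theta)$. The *support* of $\mu$ is the family $S=(S_c)$ with $S_c=\{\mathbf x_c:\mu_c(\mathbf x_c)>0\}$.

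The dual LP minimizes $\sum_c\max b_c$ over reparameterizations $b$ of $\theta$, called beliefs. A strictly complementary pair of optimal solutions can be computed in polynomial time. For such a pair, $S_c=\arg\max b_c$, and $S$ contains the support of every optimal $\mu$.

Level $q$ of the Sherali-Adams hierarchy has a distribution on every set of at most $q$ variables, with all marginalization constraints. We always take $q$ to be at least the largest cluster size.

### 2.2 $k$-ary Cycle Inequalities

We use the full *projection graph*. It has a node $(i,A)$ for each variable $i$ and each nonempty proper subset $A\subset D$. Nodes $u=(i,A)$ and $v=(j,B)$ are adjacent when $ij\in E$. A point $\mu$ gives this edge the length

$$\ell_\mu(u,v)=\Pr_{\mu_{ij}}\big[\mathbf 1[x_i\in A]\ne\mathbf 1[x_j\in B]\big].$$

For each cycle $u_0,u_1,\dots,u_T,u_0$ of the projection graph there is a *cycle inequality*

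$$\ell_\mu(u_0,u_T)\le\sum_{t=1}^{T}\ell_\mu(u_{t-1},u_t). \tag{1}$$

Every assignment satisfies it. In [14, 15] a set and its complement are a single node, and the inequalities are written $\sum_{e\notin F}\ell_\mu(e)+\sum_{e\in F}(1-\ell_\mu(e))\ge1$ for odd subsets $F$ of a cycle. The two systems are equivalent, since complementing one end of an edge replaces its length $\ell$ by $1-\ell$.

### 2.3 Languages

A *language* $\Gamma$ is a finite set of functions $\phi:D^r\to\mathbb Q\cup\{-\infty\}$, of possibly different arities. In a *$\Gamma$-model*, each $\theta_c$ is a sum, possibly empty, of positive multiples of members of $\Gamma$ applied to variables of $c$. The graph is unrestricted. Running times treat $\Gamma$, and hence $k$ and the cluster sizes, as fixed.

Operations $g:D^p\to D$ act on tuples coordinatewise. A distribution $\omega$ on $p$-ary operations is a *fractional polymorphism* of $\Gamma$ if

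$$\mathbb E_{g\sim\omega}\,\phi\big(g(\mathbf x^1,\dots,\mathbf x^p)\big)\ \ge\ \frac1p\sum_{j=1}^p\phi(\mathbf x^j) \tag{2}$$

for all $\phi\in\Gamma$ and all $\mathbf x^1,\dots,\mathbf x^p$ on which $\phi$ is finite. For example, supermodularity is Eq. 2 for the uniform distribution on $\{\min,\max\}$. Let $\mathrm{supp}(\Gamma)$ be the set of operations that have positive probability in some fractional polymorphism. It contains the projections and is closed under composition [18].

We call $g$

* *idempotent* if $g(a,\dots,a)=a$ for all $a$;
* *cyclic* if $p\ge2$ and rotating the arguments does not change its value;
* a *weak near-unanimity* (WNU) operation if $g(b,a,\dots,a)=g(a,b,a,\dots,a)=\dots=g(a,\dots,a,b)$ for all $a,b$.

The language satisfies the *bounded width condition* (BWC) if $\mathrm{supp}(\Gamma)$ contains a WNU operation, not necessarily idempotent, of every arity $p\ge3$. Thapper and Živný [18] proved that some fixed level of the Sherali-Adams hierarchy is tight on all $\Gamma$-models if and only if $\Gamma$ satisfies the BWC.

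## 3 Frustrated Cycles in the Support

Let $S$ be the support of a point $\mu\in M_L$. The edge between $(i,A)$ and $(j,B)$ is *rigid* if

$$x_i\in A\iff x_j\in B\qquad\text{for all }(x_i,x_j)\in S_{ij}.$$

Equivalently, it has length zero. A cycle of the projection graph is **frustrated** if exactly one of its edges is not rigid. Every point with support $S$ violates the corresponding inequality in Eq. 1.

When $S_{ij}=\arg\max b_{ij}$, the rigid edges are those to which [14] assigns positive weight. The cycles found in [14] are the special case in which the exceptional edge has length one. The following example shows why other lengths matter.

**Example 1.** Take a triangle with $D=\mathbb Z_3$ and hard constraints $x_2=x_1$, $x_3=x_2$, $x_1=x_3+1$, with all finite entries zero. No assignment is feasible, but uniform marginals have value $0$. Bijections are preserved by a majority operation, so the language satisfies the BWC.

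Each partition of $D$ has a singleton side, and the edges between singleton nodes have length $0$ or $2/3$. Thus the signed graph of [14], built from the optimal beliefs $b=\theta$, has no negative edge, and their search returns nothing. However, the path

$$(1,\{0\}),\ (2,\{0\}),\ (3,\{0\}),\ (1,\{1\}),\ (2,\{1\})$$

is rigid, and the edge joining its ends is not.

### 3.1 Separation Algorithm

Figure 1 finds a frustrated cycle whenever one exists. Once the rigid edges are marked, its running time is linear in the size of the projection graph.

> **Algorithm FindFrustratedCycle** (support $S$)
> 1. Mark the rigid edges of the projection graph.
> 2. Build a spanning forest of the rigid edges.
> 3. **for** each non-rigid edge $uv$:
> 4. &emsp; **if** $u$ and $v$ lie in the same tree, **return** the tree path from $u$ to $v$ together with $uv$.
> 5. **return** none.

*Figure 1: Search for a frustrated cycle. Unlike the search in [14], line 3 also examines edges of length strictly between zero and one.*

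The corresponding *cluster-pursuit algorithm* solves the current relaxation to strict complementarity and runs this search on $S_c=\arg\max b_c$. It stops if no cycle is found. Otherwise, let $i_0,\dots,i_T$ be the variables along the rigid path. The algorithm adds the clusters $\{i_0,i_t,i_{t+1}\}$ and their pairs, with zero potentials, and repeats.

## 4 Theoretical Results

For languages satisfying the BWC, we establish three facts.

1. A fractional point can beat the MAP value only if its support has a frustrated cycle.
2. The cycle inequalities are tight, and cluster pursuit always ends with a tight relaxation.
3. Linearly many cycles suffice, and the finite potential values play no part in choosing them.

The first is our main theorem.

**Theorem 4.1.** *Let $\Gamma$ satisfy the BWC, let $\theta$ be a $\Gamma$-model, and let $\mu\in M_L$. If the support of $\mu$ has no frustrated cycle, then $\mathrm{MAP}(\theta)\ge\theta\cdot\mu$.*

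It gives an exact characterization of the power of cycle inequalities.

**Theorem 4.2.** *For every language $\Gamma$, the following are equivalent.*

*(a) The pairwise relaxation with the $k$-ary cycle inequalities is tight on all $\Gamma$-models.*

*(b) Some fixed level of the Sherali-Adams hierarchy is tight on all $\Gamma$-models.*

*(c) $\Gamma$ satisfies the BWC.*

The next two results concern the search for constraints.

**Theorem 4.3.** *If $\Gamma$ satisfies the BWC, then on every $\Gamma$-model the cluster-pursuit algorithm of Section 3.1 reaches a tight relaxation after at most $\binom n3$ tightening rounds.*

**Theorem 4.4.** *Let $\Gamma$ satisfy the BWC. Given only the clusters and the positions of the $-\infty$ entries, one can find in polynomial time at most $k^2|E|$ cycle inequalities whose addition to $M_L$ is tight for every $\Gamma$-model with these clusters and hard constraints.*

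For many models there is no need to check the BWC at all. Say that $\Gamma$ *allows evidence* if it contains, for each $a\in D$, the hard constraint $x=a$.

**Corollary 4.5.** *Suppose that $\Gamma$ allows evidence and that satisfiability of its hard constraints has bounded width, that is, it is decided by local consistency. Then MAP inference for $\Gamma$-models is NP-hard, or the cycle inequalities are tight on all $\Gamma$-models.*

This applies, whatever the soft potentials are, when the hard constraints are all 2-SAT clauses, all Horn clauses, or all bijections.

The difficulty in Theorem 4.1 is that $\mu$ need not be optimal in $M_L$. A theorem of Barto and Kozik gives a feasible assignment in a suitable closure of its support, but that assignment may have low value. Moving to an optimal point repairs this, but shrinks the support and may create frustrated cycles. We show that a carefully chosen optimal point avoids both problems. It is a limit of fixed points of a noisy averaging map. The noise forces perturbations of this point to grow at most polynomially under averaging, and we prove that such slow growth is incompatible with frustration. All proofs are in the supplementary material below.

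### 4.1 Limits

The class of languages cannot be enlarged by moving to semidefinite programming. If the BWC fails, then the Lasserre hierarchy needs a linear number of levels, and no polynomial-size SDP relaxation is tight [19].

The full projection graph cannot in general be replaced by the $k$-projection graph of [14, 15], which uses only the partitions of one state against the rest. The two coincide for $k\le3$.

**Example 2.** Let $D=\{0,1\}^2$, and on each edge of a triangle require the first bits to differ. Coordinatewise majority preserves this constraint, so the BWC holds. No assignment is feasible. Take each $\mu_{ij}$ uniform on its eight allowed pairs. Every edge between singleton nodes then has length $1/4$ or $1/2$. In an inequality of the $k$-projection graph, one edge of $F$ contributes at least $1/2$, and two further edges contribute at least $1/4$ each. All of these inequalities are therefore satisfied.

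## 5 Related Work

Two earlier results are closest to ours. First, Thapper and Živný [18] proved the equivalence of (b) and (c) in Theorem 4.2, using the relaxation with all triplets. Averaging by a fractional polymorphism maps that relaxation into itself, so an optimal solution can be made to have an algebraically closed support. We have no such invariance for the cycle inequalities, and Theorem 4.1 does not need it.

Second, Kolmogorov, Krokhin and Rolínek [9] showed that, for languages with a cyclic fractional polymorphism, the basic LP becomes tight once one deletes every state that occurs in no feasible assignment. Their hypothesis is global: it is enforced by solving a satisfiability problem for each state of each variable. Under the BWC, Theorem 4.4 replaces it with a condition that is checked by one connectivity computation on a support. It does not require that the surviving states extend to feasible assignments.

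The last step of our rounding is the theorem of Barto and Kozik on weak Prague instances [5, 6]. They obtain such instances from an SDP, whereas we obtain them from the projection graph. For languages with *only* hard constraints, Theorem 4.1 follows quickly from their theorem. For languages with *no* hard constraints, the basic LP already solves every case that is not NP-hard [10, 17]. The new content is in the interaction of hard constraints with soft potentials.

The spanning-forest search descends from Johnson [8] and Sontag, Choe and Li [14]. Lev-Ran, Arkhipov and Kolmogorov [13] recently proposed singleton arc consistency as another way to select clusters.

Our key lemma uses path coupling [7]. It also uses the two-point motion and the bivariate fixed points that appear in the study of recursive tree processes [1, 20], where Warren [20] gave a criterion in terms of a Perron eigenvalue. We need a version relative to an equivalence relation, including the critical case, which we settle using cyclicity and idempotence.

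## 6 Discussion

For classes of models defined by their potentials, cycle inequalities achieve exactness whenever clusters of any fixed size do. Larger clusters can still help on individual instances and on classes defined partly by graph structure. Our results make no claim about those settings, or about approximation ratios.

Two gaps separate these guarantees from practical solvers. We assume that each LP is solved exactly, whereas coordinate descent may stop at a suboptimal dual point. We also use all partitions of the states, which is expensive for large $k$. Example 2 shows that some non-singleton partitions are necessary, and it would be useful to generate only the relevant ones.

# Supplementary Material

## A Averaging

Let $\omega$ be a distribution on $p$-ary operations and $\rho$ a distribution on tuples. We write $\omega\rho$ for the law of $g(X_1,\dots,X_p)$, where $g\sim\omega$ and $X_1,\dots,X_p\sim\rho$ are all independent. The map $\rho\mapsto\omega\rho$ is continuous and commutes with marginalization.

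If $\omega$ is a fractional polymorphism of $\Gamma$, we apply it cluster by cluster. Eq. 2 then gives

$$\omega\mu\in M_L\quad\text{and}\quad\theta\cdot\omega\mu\ge\theta\cdot\mu\qquad\text{for all }\mu\in M_L. \tag{3}$$

The *operations of $\omega$* are those of positive probability. We call $\omega$ idempotent, or cyclic, if all of its operations are. For idempotent $\omega$, the support of $\omega\mu$ contains that of $\mu$.

The following normal form is known [12, 18]. We include a proof.

**Lemma A.1.** *If $\Gamma$ satisfies the BWC, then there is a set $D'\subseteq D$ such that:*

1. *$\Gamma$ has a unary fractional polymorphism $\eta$ whose operations map into $D'$;*
2. *for each $m\ge3$, the restriction $\Gamma'$ of $\Gamma$ to $D'$ has an idempotent fractional polymorphism $\omega_m$, one of whose operations is an $m$-ary WNU;*
3. *$\Gamma'$ has an idempotent cyclic fractional polymorphism $\omega$.*

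*Proof.* (1) Choose a unary $f\in\mathrm{supp}(\Gamma)$ with smallest image, and put $D'=f(D)$. Draw $h_1,h_2,\dots$ independently from a fractional polymorphism that gives $f$ positive probability. Stop at the first $N$ with $h_N=f$, and let $\eta$ be the law of $h_N\circ\dots\circ h_1$. When $\phi(\mathbf x)$ is finite, the values $\phi(h_s\cdots h_1\mathbf x)$ form a bounded submartingale. Optional stopping gives Eq. 2 for $\eta$.

(2) Draw $g$ from a fractional polymorphism of $\Gamma$ that has an $m$-ary WNU among its operations, and draw $h\sim\eta$ independently. The restriction of $h\circ g$ to $D'$ defines a fractional polymorphism of $\Gamma'$.

Let $u(a)=h(g(a,\dots,a))$. Since $u\circ f\in\mathrm{supp}(\Gamma)$, the choice of $f$ implies that $u$ permutes $D'$. For $\phi\in\Gamma'$, it therefore permutes the tuples on which $\phi$ is finite. Summing $\mathbb E\,\phi(u\mathbf x)\ge\phi(\mathbf x)$ over these tuples shows that equality holds for each of them. Hence

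$$\sum_{\mathbf x}\mathbb E\big(\phi(u\mathbf x)-\phi(\mathbf x)\big)^2=2\sum_{\mathbf x}\phi(\mathbf x)^2-2\sum_{\mathbf x}\phi(\mathbf x)\,\mathbb E\,\phi(u\mathbf x)=0.$$

So $\phi\circ u=\phi$, and we may take $\omega_m$ to be the law of $u^{-1}\circ h\circ g$.

(3) Let $\Gamma''$ be $\Gamma'$ together with all hard constraints $x=a$ for $a\in D'$. Its fractional polymorphisms are the idempotent ones of $\Gamma'$. By the cyclic term theorem [4], an idempotent WNU operation on a finite set generates a cyclic operation by composition. Thus some $p$-ary fractional polymorphism of $\Gamma''$ has a cyclic operation $g_0$.

Start with the $p$ projections $f_1,\dots,f_p$. Repeatedly draw $g$ from this fractional polymorphism, and simultaneously replace each $f_j$ by $g(f_j,\dots,f_{j+p-1})$, with indices modulo $p$. Each step preserves the identity

$$f_{j+1}(x_1,\dots,x_p)=f_j(x_2,\dots,x_p,x_1).$$

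Stop after $g_0$ is first drawn. All the $f_j$ are then equal, and hence cyclic. The averages $\frac1p\sum_j\phi(f_j(\mathbf x^1,\dots,\mathbf x^p))$ form a bounded submartingale, so the law $\omega$ of the final operation satisfies Eq. 2. ∎

## B Closing Walks

We restate the absence of frustration in a form that survives averaging. Throughout this section, $S$ is the support of some $\mu\in M_L$.

A *walk* is a sequence $W=(c_0,\dots,c_T)$ of clusters in which, of any two consecutive ones, one is a singleton properly contained in the other. It is *closed* if $c_0=c_T$. An *$S$-labeling* of $W$ is a sequence $a_t\in S_{c_t}$ in which consecutive entries agree on their common variable.

Sampling along $W$ from the conditional distributions of $\mu$ gives a random $S$-labeling whose $t$-th entry has law $\mu_{c_t}$. In particular, every element of $S_{c_t}$ lies on a labeling, and so does every agreeing pair at consecutive positions.

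For a closed walk $W$, let $H_W(S)$ be the bipartite graph on a left and a right copy of $S_{c_0}$ that has an edge from $a_0$ to $a_T$ for each $S$-labeling. It has no isolated vertices. We say that $S$ **closes** $W$ if the two copies of each $a\in S_{c_0}$ lie in the same component of $H_W(S)$.

Let $W^{(j)}$ traverse $W$ a total of $2j+1$ times, alternately forwards and backwards. Then $S$ closes $W$ if and only if, for all large $j$, each $a\in S_{c_0}$ is both the first and the last entry of some $S$-labeling of $W^{(j)}$.

Finally, a sequence of sets $A_t\subseteq S_{c_t}$ is *carried* along $W$ if $a\in A_t\iff b\in A_{t+1}$ for all agreeing $a\in S_{c_t}$ and $b\in S_{c_{t+1}}$.

**Lemma B.1.** *$S$ closes $W$ if and only if $A_0=A_T$ for every sequence carried along $W$.*

*Proof.* For a carried sequence, the left copy of $A_0$ and the right copy of $A_T$ together form a union of components. If $S$ closes $W$, this forces $A_0=A_T$.

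Conversely, two labelings with the same entry at position $t$ can be spliced there, so their endpoints lie in one component. This assigns a component to every entry at every position, and agreeing consecutive entries receive the same component. The entries assigned to a fixed component form a carried sequence. The equality $A_0=A_T$ says that the left and right sides of this component coincide. ∎

**Lemma B.2.** *If $S$ has no frustrated cycle, then $S$ closes every closed walk.*

*Proof.* By assumption, every edge whose ends are joined by a rigid path is itself rigid. Let $(A_t)$ be carried along a closed walk. If one of the sets is empty, or is all of $S_{c_t}$, then the same holds for all of them, and $A_0=A_T$.

Otherwise, each position with $c_t=\{i\}$ gives a node $(i,A_t)$ of the projection graph. Two successive nodes of this kind are equal if they have the same variable, and are joined by a rigid edge if they do not. So all of them lie in one rigid component.

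Suppose first that $c_0=\{i\}$. If no other singleton occurs in the walk, then all the nodes are equal. If one does, let $(j,B)$ be the first node with $j\ne i$, so that $ij\in E$. The edges from $(j,B)$ to $(i,A_0)$ and to $(i,A_T)$ are both rigid. Every state in $S_i$ occurs in a pair of $S_{ij}$, so $A_0=A_T$.

Suppose next that $|c_0|\ge2$, with $c_1=\{i\}$ and $c_{T-1}=\{j\}$. If $i=j$, the previous case gives $A_1=A_{T-1}$. If $i\ne j$, the edge between $(i,A_1)$ and $(j,A_{T-1})$ is rigid. In both cases,

$$A_0=\{\mathbf x\in S_{c_0}:x_i\in A_1\}=\{\mathbf x\in S_{c_0}:x_j\in A_{T-1}\}=A_T.$$

Lemma B.1 completes the proof. ∎

**Lemma B.3.** *If the support of $\mu$ closes $W$, then so does the support of $\omega\mu$, for any fractional polymorphism $\omega$.*

*Proof.* An element of the new support at $c_0$ has the form $g(a^1,\dots,a^p)$ with $a^l\in S_{c_0}$. For large $j$, choose for each $l$ a labeling of $W^{(j)}$ from $a^l$ to $a^l$. Apply $g$ to these labelings position by position. ∎

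We now state the result of Barto and Kozik that we use. Consider a constraint satisfaction instance with nonempty domains $P_y$ and at most one binary constraint per pair of variables. For a walk $W$ along constraints and a set $A$ of values at its start, let $A+W$ be the set of last entries of consistent labelings that start in $A$. Define $A-W$ in the same way using the reversed walk. The instance is *weak Prague* if:

* (P1) each constraint projects onto the domains of its two variables;
* (P2) $A+W=A$ implies $A-W=A$;
* (P3) $A+W_1+W_2=A$ implies $A+W_1=A$.

Here $A\subseteq P_y$, and $W,W_1,W_2$ are closed walks at $y$.

**Theorem (Barto and Kozik [5, 6]).** *A weak Prague instance has a solution if its constraints are preserved by idempotent WNU operations of every arity $m\ge3$.*

**Lemma B.4.** *Suppose that $S$ closes every closed walk and that, for every $m\ge3$, some idempotent $m$-ary WNU operation preserves all the sets $S_c$. Then some assignment $\mathbf x$ has $\mathbf x_c\in S_c$ for all $c$.*

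*Proof.* Form a binary instance with a variable for each cluster $c$, domain $S_c$, and an agreement constraint between $\{i\}$ and each larger cluster containing $i$. By repeating coordinates, we may regard all the domains as subsets of one power of the state space. The WNU operations then preserve the constraints. Variables in no constraint can be set arbitrarily.

Condition (P1) follows from marginalization. For the other two, follow a set along a walk. A step from a singleton to a larger cluster takes a preimage, which preserves $\mu$-probability. A step in the other direction takes an image. This does not decrease the probability, and it preserves the probability only if the set is the full preimage of its image. Therefore, if a set returns to itself, the sequence of sets along the way is carried.

A carried sequence can be reversed, which gives (P2). Applying Lemma B.1 to $W_1$ gives (P3). The theorem of Barto and Kozik now provides $\mathbf x$. ∎

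## C The Coupling Lemma

In this section, $Q$ is a finite set and $\omega$ is an idempotent cyclic distribution on $p$-ary operations on $Q$. Let $\pi$ be a distribution on $Q$ with full support and $\omega\pi=\pi$.

A *random translation* is the map $a\mapsto g(a,Y_2,\dots,Y_p)$, where $g\sim\omega$ and the $Y_j\sim\pi$ are independent. Given $a,b\in Q$, let $a_s,b_s$ be their images under the same $s$ independent random translations. Call the pair $(a,b)$ **slow** if $p^s\Pr[a_s\ne b_s]$ is bounded by a polynomial in $s$.

**Lemma C.1.** *Let $\tau$ be a distribution on $Q^2$ with both marginals equal to $\pi$ and with $\omega\tau=\tau$. If $\tau$ is supported on slow pairs, then it is supported on the diagonal.*

*Proof.* Suppose not.

**Step 1: a minimal congruence.** A *congruence* is an equivalence relation preserved by every possible translation. Since the operations are cyclic and $\pi$ has full support, a congruence is preserved when any single argument of an operation is changed within its class. The operations therefore act on its classes.

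Slowness is an equivalence relation, by the union bound. Conditioning on the first translation shows that it is a congruence. Hence the smallest congruence $\Theta$ containing the support of $\tau$ consists of slow pairs.

Pass to the quotient of $Q$ by a maximal congruence strictly contained in $\Theta$. All hypotheses are retained, and $\tau$ is still not diagonal. We may thus assume that the only congruence strictly contained in $\Theta$ is equality.

**Step 2: a metric.** Let $K$ be the cone of functions $d:\Theta\to[0,\infty)$ that are pseudometrics on each class. The linear map

$$(Pd)(a,b)=p\,\mathbb E\,d(a_1,b_1)$$

sends $K$ into itself. Apply Brouwer's theorem to the normalization of $d\mapsto d+Pd$ on the compact convex set $\{d\in K:\sum d=1\}$. This gives a nonzero $d\in K$ with $Pd=\lambda d$, where $\lambda\ge0$.

The zero set of $d$ is a congruence strictly contained in $\Theta$, so $d$ is a metric on each class. For $a\ne b$ in one class,

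$$\lambda^s d(a,b)=p^s\,\mathbb E\,d(a_s,b_s)\le(\max d)\,p^s\Pr[a_s\ne b_s].$$

Since $(a,b)$ is slow, $\lambda\le1$.

**Step 3: averaging does not increase distance.** By a *coupling* we mean a distribution $\rho$ on $\Theta$ with both marginals $\pi$. If $\rho$ is a coupling, so is $\omega\rho$. Put $\Delta(\rho)=\mathbb E_\rho\,d$.

Draw $g\sim\omega$ and $p$ independent pairs $(x_j,y_j)\sim\rho$. Change $x$ into $y$ one coordinate at a time, in any fixed order, through $x=z^0,z^1,\dots,z^p=y$. Then

$$d\big(g(x),g(y)\big)\le\sum_{j=1}^p d\big(g(z^{j-1}),g(z^j)\big). \tag{4}$$

In each term, the unchanged arguments have law $\pi$ and are independent of each other and of the changing pair. By cyclicity, each term has expectation $\lambda\Delta(\rho)/p$. Hence $\Delta(\omega\rho)\le\lambda\Delta(\rho)\le\Delta(\rho)$.

If $\Delta(\omega\rho)=\Delta(\rho)$, then Eq. 4 is an equality for every operation $g$ of $\omega$, every order, and all pairs $(x_j,y_j)$ in the support of $\rho$.

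**Step 4: a symmetric coupling that attains equality.** Let $\rho_0$ choose a class of $\Theta$ according to $\pi$, and then draw two elements independently from $\pi$ conditioned on that class. Put $\rho_{s+1}=\omega\rho_s$.

As a matrix indexed by $Q$, $\rho_0$ is symmetric and positive semidefinite. So is every $\rho_s$, because

$$\omega\rho=\mathbb E_g\,G_g^{\top}\rho^{\otimes p}G_g,\qquad\text{where } G_g(x,a)=\mathbf 1[g(x)=a].$$

Now draw $(a,b)\sim\tau$, and draw $c$ from $\pi$ conditioned on their common class. Both $(a,c)$ and $(b,c)$ have law $\rho_0$. Applying $\omega$ to the law of this triple $s$ times gives a triple with pair marginals $\tau,\rho_s,\rho_s$. By the triangle inequality,

$$0<\Delta(\tau)\le2\Delta(\rho_s).$$

Thus $\Delta(\rho_s)$ is nonincreasing and has a positive limit.

Let $\Lambda$ be the set of limit points of $(\rho_s)$. It is nonempty, $\omega\Lambda\subseteq\Lambda$, and $\Delta$ is a positive constant on $\Lambda$. Each member of $\Lambda$ is positive semidefinite and has positive row sums, so its diagonal entries are positive.

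**Step 5: the contradiction.** Among all $\rho\in\Lambda$ and all $a\ne b$ with $\rho(a,b)>0$, choose $\rho,a,b$ to minimize $d(a,b)$. The support of $\rho$ contains $\{a,b\}^2$.

Fix an operation $g$ of $\omega$, and give each edge $xx'$ of the cube $\{a,b\}^p$ the weight $d(g(x),g(x'))$. By the equality case of Step 3, every shortest path in the cube from $x$ to $y$ has total weight $d(g(x),g(y))$.

Consider a square of the cube in which one pair of opposite sides has weights $v,v'$ and the other has weights $w,w'$. Its two diagonals give

$$v+w'=w+v'\qquad\text{and}\qquad v+w=w'+v'.$$

Hence $v=v'$. So the weight of an edge depends only on its direction, and by cyclicity all directions have the same weight. By idempotence, a shortest path from $(a,\dots,a)$ to $(b,\dots,b)$ has total weight $d(a,b)$. Every edge therefore has weight $d(a,b)/p$.

The pair $\big(g(a,a,\dots,a),\,g(b,a,\dots,a)\big)$ lies in the support of $\omega\rho\in\Lambda$. Its distance is $d(a,b)/p$, which is positive and smaller than $d(a,b)$. This contradicts the choice of $\rho,a,b$. ∎

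## D Proof of Theorem 4.1

For a support $R$, let $F(R)$ be the face of $M_L$ consisting of the points whose support is contained in $R$.

**Proposition D.1.** *Let $\omega$ be an idempotent cyclic fractional polymorphism, and let $R$ be the support of some $\nu\in M_L$. Suppose that $R$ is preserved by the operations of $\omega$ and closes every closed walk. Then some maximizer of $\theta\cdot\mu$ over $F(R)$ has a support that closes every closed walk.*

*Proof.* Let $p$ be the arity of $\omega$.

**Step 1: choosing the maximizer.** Let $\mu^*$ be any maximizer over $F(R)$. For $0<\varepsilon<1$, put $\nu^\varepsilon=(1-\varepsilon)\mu^*+\varepsilon\nu$. Averaging maps $F(R)$ into itself, so Brouwer's theorem gives $\mu^\varepsilon\in F(R)$ with

$$\mu^\varepsilon=(1-\varepsilon)\,\omega\mu^\varepsilon+\varepsilon\,\nu^\varepsilon. \tag{5}$$

The support of $\mu^\varepsilon$ is all of $R$. Eqs. 3 and 5 give $\theta\cdot\mu^\varepsilon\ge\theta\cdot\nu^\varepsilon$.

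Let $\mu$ be the limit of $\mu^\varepsilon$ along a sequence $\varepsilon\to0$, and let $S$ be its support. Then $\mu$ is a maximizer over $F(R)$, and $\omega\mu=\mu$. In particular, the operations of $\omega$ preserve $S$.

**Step 2: stability.** Fix a cluster $c$. Consider the Markov chain on $R_c$ that moves from $a$ to $g(a,X_2,\dots,X_p)$, where $g\sim\omega$ and the $X_j\sim\mu_c$ are independent. Once it enters $S_c$, it stays there. We claim that, from any starting state,

$$p^s\Pr[\text{the chain is outside }S_c\text{ at time }s]\ \text{ is bounded by a polynomial in } s. \tag{6}$$

We may assume that $B=R_c\setminus S_c$ is nonempty. Let $M$ be $p$ times the transition matrix restricted to $B$.

Fix $\gamma\in(0,1)$. For small $\varepsilon$ in our sequence, $\mu^\varepsilon_c\ge(1-\gamma)\mu_c$ on $S_c$. In the definition of $\omega\mu^\varepsilon_c$, keep only the $p$ disjoint events in which exactly one argument lies in $B$. By cyclicity they contribute equally. Eq. 5 then gives, for each $b\in B$,

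$$\mu_c^\varepsilon(b)\ \ge\ (1-\varepsilon)(1-\gamma)^{p-1}\sum_{a\in B}\mu_c^\varepsilon(a)\,M(a,b).$$

The vector $\mu^\varepsilon_c$ is strictly positive on $B$. Hence the spectral radius of the nonnegative matrix $M$ is at most $(1-\varepsilon)^{-1}(1-\gamma)^{1-p}$. Letting $\varepsilon$ and then $\gamma$ tend to zero shows that it is at most $1$. The entries of $M^s$ therefore grow at most polynomially, which proves Eq. 6.

**Step 3: the components of a walk.** Fix a closed walk $W$ at $c_0$. Let $Q$ be the set of components of $H_W(S)$. For $a\in S_{c_0}$, let $\alpha(a)$ and $\beta(a)$ be the components of its left and right copies. We must show that $\alpha=\beta$.

Each operation $g$ of $\omega$ maps $S$-labelings to $S$-labelings. If $\alpha(a^l)=\alpha(b^l)$ for $l=1,\dots,p$, we can join each pair by a walk in $H_W(S)$, all of the same length, and apply $g$ to these walks. So $g$ acts on $Q$ by the well-defined rule

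$$g\big(\alpha(a^1),\dots,\alpha(a^p)\big)=\alpha\big(g(a^1,\dots,a^p)\big).$$

The same identity holds with $\beta$ in place of $\alpha$, since every right vertex has a left neighbor. The induced operations are idempotent and cyclic.

Every $S$-labeling of $W$, or of any $W^{(j)}$, satisfies

$$\alpha(\text{first entry})=\beta(\text{last entry}). \tag{7}$$

Applying this to a random labeling shows that $\alpha$ and $\beta$ push $\mu_{c_0}$ forward to the same distribution $\pi$, which has full support on $Q$. Let $\tau$ be the law of $(\alpha(a),\beta(a))$ for $a\sim\mu_{c_0}$. From $\omega\mu=\mu$ we get $\omega\pi=\pi$ and $\omega\tau=\tau$.

**Step 4: the pairs in the support of $\tau$ are slow.** Fix $a\in S_{c_0}$. Since $R$ closes $W$, some $W^{(j)}$ has an $R$-labeling $z$ from $a$ to $a$.

Update $z$ repeatedly by $z\leftarrow g(z,Z_2,\dots,Z_p)$. At each step, $g\sim\omega$ is drawn afresh, and $Z_2,\dots,Z_p$ are fresh independent random $S$-labelings of $W^{(j)}$ with marginals given by $\mu$. Each position of $z$ then follows the chain of Step 2, and its two ends remain in $S_{c_0}$.

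By Eq. 7 applied to the $Z_l$, the components $\alpha(\text{first entry of }z)$ and $\beta(\text{last entry of }z)$ are moved by the *same* random translations of $Q$. They are equal whenever every position of $z$ lies in $S$, again by Eq. 7. A union bound over the positions, together with Eq. 6, shows that $(\alpha(a),\beta(a))$ is slow.

Lemma C.1 now gives $\alpha=\beta$. ∎

**Proof of Theorem 4.1.** Take $D'$, $\eta$, $\omega_m$ and $\omega$ from Lemma A.1. By Lemmas B.2 and B.3, the support of $\eta\mu$ closes every closed walk. It uses only states in $D'$, and from now on we work with the model restricted to $D'$.

To *saturate* a point, apply $\omega$ or one of the $\omega_m$ to it for as long as one of them enlarges its support. This ends after finitely many steps. The resulting support is preserved by all operations of $\omega$ and of the $\omega_m$. By Eq. 3, saturation does not decrease the objective. By Lemma B.3, it preserves the property of closing every closed walk.

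Saturate $\eta\mu$ to obtain a point $\nu$ with support $R$. Then $\theta\cdot\nu\ge\theta\cdot\mu$. Proposition D.1 gives a maximizer over $F(R)$ whose support closes every closed walk. Saturate that maximizer to obtain $\tilde\mu$. Since $R$ is preserved by all the operations used, $\tilde\mu$ lies in $F(R)$ and is still a maximizer.

By Lemma B.4, some assignment $\mathbf x$ lies in the support of $\tilde\mu$. Let $\mu^{\mathbf x}$ be the corresponding integral point. For small $\varepsilon>0$, the point $\tilde\mu+\varepsilon(\tilde\mu-\mu^{\mathbf x})$ belongs to $F(R)$. The optimality of $\tilde\mu$ therefore gives

$$\theta\cdot\mu^{\mathbf x}\ \ge\ \theta\cdot\tilde\mu\ \ge\ \theta\cdot\nu\ \ge\ \theta\cdot\mu.\qquad∎$$

## E Proofs of the Remaining Results

All the relaxations below contain every feasible assignment. In particular, a relaxation whose feasible region is empty is tight.

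**Proof of Theorem 4.2.** A point satisfying Eq. 1 has no frustrated cycle in its support. So (c) implies (a) by Theorem 4.1.

At any level $q\ge3$ of the hierarchy, the length $\ell_\mu(u,v)$ is defined for every pair of nodes and satisfies the triangle inequality. This implies Eq. 1, so (a) implies (b).

That (b) implies (c) is the theorem of Thapper and Živný stated in Section 2.3. ∎

**Proof of Theorem 4.3.** Adding zero potentials leaves a $\Gamma$-model. If the search finds no cycle, Theorem 4.1 shows that the current relaxation is tight.

Otherwise, let $(i_0,A_0),\dots,(i_T,A_T)$ be the rigid path. Suppose that all the sets $\{i_0,i_t,i_{t+1}\}$ were already clusters. Induction on $t$ would give $x_{i_0}\in A_0\iff x_{i_t}\in A_t$ on the support of the cluster $\{i_0,i_t\}$. For $t=T$ this would make the closing edge rigid, which it is not.

Those of the sets that have two elements are edges already. So every round adds a new triplet. ∎

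**Proof of Theorem 4.4.** The polytope $M_L$ depends only on the given data. Start with $F=M_L$. While $F$ is nonempty, use linear programming to compute a point $\nu\in F$ of largest support, and search that support for a frustrated cycle. Stop if there is none.

If there is one, add its inequality. The rigid edges have length zero on all of $F$. The inequality therefore just sets to zero those entries of one edge marginal that contribute to the length of the exceptional edge. At least one of these entries was in the support of $\nu$. There are $k^2|E|$ entries of edge marginals in total, which bounds the number of rounds.

Suppose that $F$ is nonempty at the end, and let $\mu\in F$. For $0<\varepsilon<1$, the point $(1-\varepsilon)\mu+\varepsilon\nu$ has the same support as $\nu$. By Theorem 4.1, its value is at most $\mathrm{MAP}(\theta)$. Letting $\varepsilon\to0$ gives $\theta\cdot\mu\le\mathrm{MAP}(\theta)$. ∎

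**Proof of Corollary 4.5.** We use three published results.

* A language that allows evidence and has no cyclic fractional polymorphism is NP-hard [12].
* If a language has a cyclic fractional polymorphism, then the basic LP is tight after deleting all states that occur in no feasible assignment [9]. The basic LP is $M_L$ with marginalization to singletons only.
* For hard constraints of bounded width, every instance that has a nonempty $(2,3)$-minimal refinement is satisfiable [3]. Such a refinement is provided by the support of any Sherali-Adams solution of level at least three.

Suppose that $\Gamma$ has a cyclic fractional polymorphism. Let $r$ be the largest cluster size, and let $\mu$ be feasible for level $\max(r,3)+1$ of the hierarchy.

If $\mu_i(a)>0$, conditioning on $x_i=a$ gives a solution of level $\max(r,3)$ that respects this evidence. By the third result, some feasible assignment has $x_i=a$. So $\mu$ uses no deleted state, and the second result gives $\theta\cdot\mu\le\mathrm{MAP}(\theta)$.

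Thus condition (b) of Theorem 4.2 holds, and hence so does (a). ∎
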